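\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\title{A Reduction from Algorithmic Stochastic Localization\\ to Simulated Annealing for Smooth Hamiltonians}
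\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Mohanty, Rajaraman, and Wu asked whether a sampling guarantee for algorithmic stochastic localization can be converted, in general, into one for simulated annealing. We give such a reduction for every Hamiltonian on the sphere whose first three derivatives obey the mean-field scaling. No randomness or symmetry is assumed. If some Lipschitz denoiser simulates the localization process with R\'enyi error $\eps N$ at each temperature, for a small constant $\eps$, then annealed Langevin diffusion samples in polynomial time with total variation error $e^{-\Omega(N)}$. Any R\'enyi order above $1$ suffices, and the statement is false at order $1$.

The reduction rests on a self-improvement theorem. If typical localized measures are subgaussian up to a factor $e^{\eps N}$, then they are subgaussian with no such factor, outside an event of exponentially small probability. Covariance bounds and weak Poincar\'e inequalities therefore follow from free energy estimates at leading order.

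As an application, we show that simulated annealing samples spherical spin glasses up to the stochastic localization threshold even after an adversary adds an arbitrary smooth perturbation of small constant relative size. We also show that a weak Poincar\'e inequality for a diffusion forces the measure to be close in total variation to one with a true Poincar\'e inequality, which answers a second question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a Hamiltonian on the sphere $S_N=\sqrt N\cdot\mathbb S^{N-1}$, with Gibbs distribution $d\mu_H\propto e^{H}d\rho$, where $\rho$ is uniform. Two kinds of algorithms are known to sample from $\mu_H$ in situations where metastable states rule out worst-case mixing.

The first is \emph{simulated annealing}, which runs Langevin diffusion for $\mu_{\beta H}$ while raising $\beta$ from $0$ to $1$. It is oblivious to the structure of $H$. The second is \emph{algorithmic stochastic localization} \cite{AMS22}, a form of denoising diffusion. It simulates the process $y_t=tx+B_t$, where $x\sim\mu_H$, by replacing the drift $\E[x\mid y_t]$ with a \emph{denoiser} designed for the model at hand.

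\parhead{Two levels of precision.}
The analyses of these algorithms ask for different information. To sample in normalized Wasserstein distance, it is enough to have a Lipschitz denoiser with squared error $o(N)$. This is the precision of a free energy computation. The analysis of simulated annealing in \cite{HMRW24} needs the operator norm of $\Cov(x\mid y_t)$ to be $O(1)$ with very high probability. That quantity can be of order $N$ because of a set of mass $e^{-o(N)}$, which no free energy computation detects. Bounding it for spherical spin glasses occupies most of \cite{HMRW24}, and involves evaluating partition functions to within a constant factor.

The two algorithms nonetheless succeed up to the same proven threshold in that model. This led \cite[Section 1.5]{HMRW24} to ask for a general reduction from a guarantee for algorithmic stochastic localization to one for simulated annealing. We give one for the following class.

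\begin{definition}
A function $H\in C^\infty(\R^N)$ is \emph{$\Lambda$-smooth} if $\|\nabla^kH(x)\|_{\mathrm{op}}\le\Lambda N^{1-k/2}$ for all $|x|\le\sqrt N$ and $k=1,2,3$.
\end{definition}

The class contains every polynomial of bounded degree whose coefficient tensors have bounded injective norm in the mean-field scaling. Examples are mixed $p$-spin models with subgaussian couplings and spiked tensor posteriors at constant signal strength.

\begin{theorem}[Informal, see Theorem~\ref{thm:reduction} and Remark~\ref{rmk:renyi}]\label{thm:intro}
Let $H$ be $\Lambda$-smooth and let $\alpha>1$. Suppose that for each $\beta\in[0,1]$, an $\ell$-Lipschitz denoiser simulates the localization process of $\mu_{\beta H}$ with error at most $\eps N$ in the R\'enyi divergence of order $\alpha$, where $\eps=\eps(\Lambda,\ell,\alpha)>0$. Then annealed Langevin diffusion, run for time $N^2$, samples from $\mu_H$ with total variation error $e^{-\Omega(N)}$.
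\end{theorem}

The denoiser only has to exist, and need not be computable. The sampler it defines may have total variation error close to $1$.

\begin{remark}
The condition $\alpha>1$ cannot be dropped. In Section~\ref{sec:vignette} we give a cubic Hamiltonian with a $1$-Lipschitz denoiser of Kullback--Leibler error $O(N^{0.51})$, on which annealing needs stretched exponential time.
\end{remark}

\subsection{Self-improvement along stochastic localization}

Write $\mu_y$ for the exponential tilt $d\mu_y\propto e^{\ip{y,x}}d\mu_H$, and $m(y)$ for its mean. We call $y$ \emph{$(L,\eps)$-stable} if
\begin{equation}\label{eq:stable}
\log\E_{\mu_y}e^{\ip{w,x-m(y)}}\le L|w|^2+\eps N\qquad\text{for all }w\in\R^N.
\end{equation}
For $\eps=0$ this gives $\Cov(\mu_y)\preceq2LI$. For $\eps>0$ it says that the free energy responds at most quadratically to a change of the external field, up to an extensive error. At a single $y$, this allows a covariance of order $N$. Our main technical result is that, along the localization process, the extensive error can be removed.

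\begin{theorem}[Informal, see Theorem~\ref{thm:main}]
Let $H$ be $\Lambda$-smooth, and let $\eps=\eps(\Lambda,L)>0$ be small. Suppose that $y_t$ is $(L,\eps)$-stable with probability $1-\eps$ at each of a constant number of times $t$. Then at these times it is $(6L+4,0)$-stable with probability $1-e^{-\Omega(N)}$. Moreover, for all $f$,
\[
\Var_{\mu_H}[f]\le O(1)\cdot\E_{\mu_H}|\nabla f|^2+e^{-\Omega(N)}\osc(f)^2 .
\]
\end{theorem}

The local-to-global principle of \cite{HMRW24} takes covariance bounds for typical tilts as its input. For smooth Hamiltonians it can now be stated as follows.
\begin{quote}
\emph{Stability of the \textbf{free energy} at typical tilts implies a weak Poincar\'e inequality.}
\end{quote}

\subsection{Robust sampling from spherical spin glasses}

Let $\xi(q)=\sum_{p=2}^{p_*}\gamma_p^2q^p$. The mixed $p$-spin Hamiltonian is
\[
H_N(\sigma)=\sum_p\frac{\gamma_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p}g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
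\]
with independent standard Gaussian couplings. The samplers of \cite{HMP24,HMRW24} work under the condition
\begin{equation}\label{eq:SL}
\xi''(q)<\frac1{(1-q)^2}\qquad\text{for all }q\in[0,1).\tag{SL}
\end{equation}
Their proofs use the Gaussian structure at the level of constant-order fluctuations. In contrast, \eqref{eq:stable} survives any small extensive change of the Hamiltonian.

\begin{theorem}[See Theorem~\ref{thm:pspin}]
Under \eqref{eq:SL}, there is a constant $\kappa>0$ such that the following holds with probability $1-e^{-\Omega(N)}$ over $H_N$. For every $\kappa$-smooth $H'$, annealed Langevin diffusion samples from $\mu_{H_N+H'}$ with total variation error $e^{-\Omega(N)}$.
\end{theorem}

The perturbation may be chosen after seeing $H_N$, and $\mu_{H_N+H'}$ may be almost singular with respect to $\mu_{H_N}$. For example, the couplings may be rounded to a constant number of binary places. At $H'=0$ we recover the spin glass theorem of \cite{HMRW24}, with the error $e^{-\Omega(N^{1/5})}$ replaced by the error $e^{-\Omega(N)}$ anticipated there.

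\subsection{From weak to true Poincar\'e inequalities}

The last problem in \cite[Section 1.5]{HMRW24} asks whether a measure with a weak Poincar\'e inequality must be close to one with a true Poincar\'e inequality. We prove this for diffusions, when the error term is the oscillation.

\begin{theorem}[See Theorem~\ref{thm:true}]
If $\Var_\mu[f]\le C\,\E_\mu|\nabla f|^2+\eps\osc(f)^2$ for all $f$, then $\mu$ is within total variation distance $O(\sqrt\eps)$ of a measure with Poincar\'e constant $O(C)$.
\end{theorem}

In the settings above, it follows that deleting an exponentially small amount of mass from the Gibbs measure leaves a measure with a dimension-free spectral gap.

\subsection{Related work}

\parhead{Weak Poincar\'e inequalities from localization.}
Stochastic localization is due to Eldan \cite{Eld13}, and was developed into a method for proving functional inequalities in \cite{CE22}. The Polchinski flow \cite{BBD23} is an equivalent formalism. Its use for weak Poincar\'e inequalities \cite{RW01}, and through them for annealing, comes from \cite{HMRW24}.

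The closest work to ours is by Davies, Lee, Sandhu, and Shi \cite{DLSS26}, who address the same question. They assume a Lipschitz denoiser with mean squared error $O(1)$, together with a functional inequality at the end of the localization. They obtain a weak Poincar\'e inequality with error $\delta$ and constant $e^{O(1/\delta)}$, which they note is not strong enough for simulated annealing. Their theorem needs no smoothness and covers the hypercube. Ours needs smoothness and an exponential moment, tolerates error $\eps N$, and gives a dimension-free constant with exponentially small error. Annealing has also been analyzed through optimal transport along the annealing path \cite{HJLWZ26}.

\parhead{Sampling from spin glasses.}
Algorithmic stochastic localization gives Wasserstein guarantees for the Sherrington--Kirkpatrick model \cite{AMS22,Cel24}. For spherical models, \cite{HMP24} reached total variation by constructing a denoiser with squared error $o(1)$. For the Sherrington--Kirkpatrick model, total variation guarantees are now known at all $\beta<1$ \cite{LSS26,Ope26,HLY26,DHMR26}. These works rely on fine estimates specific to the model. Our application needs only leading-order tools: Subag's replicated bands \cite{Sub18} (see also \cite{Bel22}), and the Sudakov--Fernique inequality, which \cite{Cel24} used to prove local convexity of the TAP free energy.

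\parhead{Analytic tools.}
The proof of self-improvement combines four known ingredients. They are the log-concavity of a short Gaussian step, familiar from the proximal sampler \cite{LST21}; the convex extension formula of \cite{ALM18}; the Helffer--Sj\"ostrand representation of covariances \cite{HS94}; and Landau--Kolmogorov interpolation between derivatives. The proof of Theorem~\ref{thm:true} is modeled on Rothaus's study of extremal functions \cite{Rot81}, and ends with Maz'ya's truncation argument \cite[Chapter 8]{BGL14}.

\subsection{Open problems}

Our results do not move the threshold \eqref{eq:SL}, and they say nothing about fixed-temperature dynamics from a uniform start. Two further questions concern the scope of the method.

\parhead{The hypercube.}
On $\{\pm1\}^N$, changing one coordinate of $y$ can change $\Cov(\mu_y)$ by a constant in operator norm. The continuity that drives our proof is therefore unavailable.
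\begin{problem}
Under what additional assumption does Theorem~\ref{thm:intro} hold for Glauber dynamics?
\end{problem}

\parhead{Beyond localization.}
Our hypothesis involves the tilts of $\mu_H$. One would like a hypothesis on $\mu_H$ alone.
\begin{problem}
Let $H$ be smooth, and suppose that Lipschitz functions are subgaussian under every $\mu_{\beta H}$, $\beta\le1$, up to a factor $e^{o(N)}$. Does simulated annealing sample from $\mu_H$ in total variation?
\end{problem}

\subsection{Organization}

Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:self} proves self-improvement, and Section~\ref{sec:reduction} deduces the reduction. Section~\ref{sec:vignette} gives the counterexample at order $1$. Section~\ref{sec:true} treats true Poincar\'e inequalities, and Section~\ref{sec:pspin} treats spin glasses. Three lemmas are proved in the appendices.

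\section{Technical overview}\label{sec:overview}

Let $F$ be the log-Laplace transform of $\mu_H$, so that $\nabla^2F(y)=\Cov(\mu_y)$. We argue by induction backward in localization time. At each time we maintain two properties near typical points. The Hessian of $F$ is bounded by a constant $K$, and it varies by at most $\eta$ on balls of radius $r\sqrt N$. At a large constant time $T$ the measure $\mu_{y_T}$ lives on a small cap, and both properties follow from the smoothness of $H$.

\parhead{One step backward.}
Given $y_t=y$, the density of $y_{t+s}$ is proportional to $\exp(F(u)-|u-y|^2/2s)$. Its covariance determines $\nabla^2F(y)$. If $\nabla^2F\preceq KI$ held everywhere and $s\le1/2K$, this density would be strongly log-concave. Both properties would then pass from time $t+s$ to time $t$, with $K$ and $\eta$ multiplied by constants.

We only control $F$ near typical points, and these form a nonconvex set. So we replace $F$ by a convex majorant that agrees with it there and has Hessian at most $K$ everywhere. Gaussian isoperimetry shows that this changes the transition kernel by only $e^{-\Omega(N)}$. This step is the source of the exponential probability bounds.

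\parhead{Resetting the bound.}
Iterating the step naively fails. The bound $K$ grows geometrically, so the admissible step sizes are summable. Stability repairs this. The Hessian is nearly constant on a ball of radius $r\sqrt N$, so an eigenvalue $\lambda$ raises $F$ above its tangent plane by about $\lambda r^2N/2$. If $\eps\ll r^2$, then \eqref{eq:stable} forces $\lambda=O(L)$.

Thus $K$ returns to the same value after every step, and a constant number of steps reaches time $0$. The parameters $\eta$ and $r$ deteriorate geometrically, but they do not affect the step size. They only determine how small $\eps$ must be.

\section{Preliminaries}\label{sec:prelim}

\parhead{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $R(u,v)=\ip{u,v}/N$. We set $\osc(f)=\sup f-\inf f$ and $\cE_\mu(f)=\int|\nabla f|^2d\mu$, using the Riemannian gradient on $S_N$. Test functions are Lipschitz. For $G\subseteq\R^N$, the set $G^r$ is its open $r\sqrt N$-neighborhood. The letters $c,C$ denote positive constants that do not depend on $N$ and may change between occurrences. Throughout, $N$ is large in terms of all constant parameters.

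\subsection{Stochastic localization}

For $\mu=\mu_H$, define
\begin{gather*}
F(y)=\log\E_\mu e^{\ip{y,x}},\qquad m(y)=\nabla F(y),\qquad A(y)=\nabla^2F(y)=\Cov(\mu_y),\\
D(y,w)=F(y+w)-F(y)-\ip{m(y),w}.
\end{gather*}
Thus $y$ is $(L,\eps)$-stable when $D(y,w)\le L|w|^2+\eps N$ for all $w$. Since $F$ is convex and $\sqrt N$-Lipschitz,
\begin{equation}\label{eq:second}
0\le D(y,w)\le D(y,w)+D(y,-w)=F(y+w)+F(y-w)-2F(y)\le2\sqrt N|w| .
\end{equation}

\begin{fact}[See \cite{CE22,AMS22}]\label{fact:sl}
Let $y_t=tx+B_t$, where $x\sim\mu$ and $B$ is an independent Brownian motion.
\begin{enumerate}
\item The law of $x$ given $(y_s)_{s\le t}$ is $\mu_{y_t}$.
\item For a Brownian motion $W$, we have $dy_t=m(y_t)\,dt+dW_t$ and $dm(y_t)=A(y_t)\,dW_t$.
\item The process is Markov. Given $y_t=y$, the law of $y_{t+s}$ is
\[
\nu_{s,y}(du)\propto\exp\Big(F(u)-\frac{|u-y|^2}{2s}\Big)du .
\]
This is the law of $y+sx+B_s$ with $x\sim\mu_y$. In particular, $\Cov(\nu_{s,y})=sI+s^2A(y)$ and $\mu_y=\E_{u\sim\nu_{s,y}}\mu_u$.
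\end{enumerate}
\end{fact}

\begin{fact}[See \cite{BGL14}]\label{fact:lc}
Let $\pi\propto e^{-V}$ on $\R^d$, where $V$ is $\alpha$-strongly convex. Then $\Var_\pi[f]\le\cE_\pi(f)/\alpha$, and $1$-Lipschitz functions are subgaussian with variance proxy $1/\alpha$. The mean squared distance to the minimizer of $V$ is at most $d/\alpha$. Finally, the $a$-neighborhood of any set $G$ has measure at least $\Phi(\Phi^{-1}(\pi(G))+a\sqrt\alpha)$, where $\Phi$ is the Gaussian distribution function.
\end{fact}

\subsection{Annealed Langevin diffusion}

Langevin diffusion for $\mu_H$ is the diffusion on $S_N$ with generator $\Delta+\ip{\nabla H,\nabla\,\cdot\,}$. \emph{Annealed Langevin diffusion with stage length $\tau$} starts from $\rho$. For $j=1,\dots,N$, it runs Langevin diffusion for $\mu_{(j/N)H}$ for time $\tau$. We work in continuous time throughout.

We say that $\mu$ satisfies $\mathrm{WPI}(C,\delta)$ if $\Var_\mu[f]\le C\,\cE_\mu(f)+\delta\osc(f)^2$ for all $f$. The next lemma is the annealing argument of \cite[Section 4]{HMRW24}.

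\begin{lemma}\label{lem:anneal}
Let $H$ be $\Lambda$-smooth, and suppose $\mu_{\beta H}$ satisfies $\mathrm{WPI}(C,\delta)$ for all $\beta\in[0,1]$. Then the output of annealed Langevin diffusion is within total variation distance $Ne^{2\Lambda}(e^{-\tau/C}+\sqrt\delta)$ of $\mu_H$.
\end{lemma}
\begin{proof}
Let $f\le e^{2\Lambda}$ be the density of one stage's target with respect to the next, and let $P_t$ be the semigroup of the latter. Then $\osc(P_tf)\le e^{2\Lambda}$, and so
\[
\tfrac{d}{dt}\Var[P_tf]=-2\cE(P_tf)\le-\tfrac2C\big(\Var[P_tf]-\delta e^{4\Lambda}\big).
\]
Hence $\Var[P_\tau f]\le e^{4\Lambda}(e^{-2\tau/C}+\delta)$. The square root bounds the total variation error of one stage. The errors of the $N$ stages add, by data processing.
\end{proof}

\section{Self-improvement of stability}\label{sec:self}

\begin{theorem}\label{thm:main}
For every $\Lambda$ there is $T=T(\Lambda)$ with the following property. For every integer $L\ge1$ there are $\eps,c,C>0$ and a finite set $\cT\subset(0,T]$, depending only on $\Lambda$ and $L$, such that the following holds. Let $H$ be $\Lambda$-smooth, and suppose
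\[
\Pr[y_t\text{ is }(L,\eps)\text{-stable}]\ge1-\eps\qquad\text{for each }t\in\cT .
\]
Then:
\begin{enumerate}
\item With probability $1-e^{-cN}$, the point $y_t$ is $(6L+4,0)$-stable for every $t\in\cT$.
\item $\mu_H$ satisfies $\mathrm{WPI}(C,e^{-cN})$.
\end{enumerate}
\end{theorem}

For the rest of this section, let $K=12L+8$. The following definition is our induction hypothesis.

\begin{definition}[Regular points]
A point $z\in\R^N$ is \emph{$(\eta,r)$-regular} if every $y$ with $|y-z|\le r\sqrt N$ satisfies
\begin{align}
D(y,w)&\le\tfrac K2|w|^2\quad\text{for all }w\in\R^N,\tag{R1}\label{R1}\\
\|A(y)-A(z)\|&\le\eta.\tag{R2}\label{R2}
\end{align}
\end{definition}

Note that \eqref{R1} implies $\|A(y)\|\le K$. The theorem follows from three lemmas.

\begin{lemma}[Large fields]\label{lem:base}
There are an integer $T\ge4$ and a constant $C_0\ge1$, depending only on $\Lambda$, such that the following holds whenever $T/4\le|y|/\sqrt N\le4T$. We have $\|A(y)\|\le1$, the measure $\mu_y$ satisfies $\mathrm{WPI}(1,e^{-cN})$, and
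\[
\|A(y+w)-A(y)\|\le C_0|w|/\sqrt N+e^{-cN}\qquad\text{for }|w|\le\sqrt N .
\]
\end{lemma}

\begin{lemma}[One step backward]\label{lem:step}
Fix constants $\eta,r>0$, and let $s=1/(2K)$. Let $G$ be a Borel set of $(\eta,r)$-regular points, and suppose $\nu_{s,z}(G)\ge1/2$. Then every $y$ with $|y-z|\le r\sqrt N/16$ satisfies:
\begin{enumerate}
\item $\nu_{s,y}(G^{r/2})\ge1-e^{-cN}$;
\item $\|A(y)-A(z)\|\le9\eta$;
\item $\Var_{\mu_y}[f]\le3\,\E_{u\sim\nu_{s,y}}\Var_{\mu_u}[f]+e^{-cN}\osc(f)^2$ for all $f$.
\end{enumerate}
Here $c$ depends only on $K$ and $r$.
\end{lemma}

\begin{lemma}[Resetting the bound]\label{lem:reset}
Suppose $\|A(y)-A(z)\|\le\eta\le1$ whenever $|y-z|\le2r\sqrt N$. If $z$ is $(L,r^2)$-stable, then $z$ is $(\eta,r)$-regular.
\end{lemma}

Lemma~\ref{lem:base} is proved in Appendix~\ref{app:base}. We deduce the theorem first, and then prove the other two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
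Take $T$ and $C_0$ from Lemma~\ref{lem:base}. Let $s=1/(2K)$, $n=2KT$, $t_k=ks$, and $\cT=\{t_1,\dots,t_n\}$. Set
\[
\eta_k=9^{-k},\qquad r_k=32^{k-n}\,\frac{\eta_n}{2C_0},\qquad\eps=\min(r_0^2,\,2^{-n-1}).
\]
Define closed sets backward in time by
\begin{align*}
G_n&=\{z:T/2\le|z|/\sqrt N\le2T\},\\
G_k&=\{z:z\text{ is }(L,\eps)\text{-stable and }\nu_{s,z}(G_{k+1})\ge1/2\}\qquad(1\le k<n).
\end{align*}

\emph{Every point of $G_k$ is $(\eta_k,r_k)$-regular.} Consider $k=n$ first. Lemma~\ref{lem:base} gives \eqref{R2}. Since $r_n\le1/2$, it also gives \eqref{R1} for $|w|\le\sqrt N/2$. For larger $w$, \eqref{eq:second} gives $D(y,w)\le4|w|^2\le\frac K2|w|^2$.

Now let $z\in G_k$ with $k<n$. Apply Lemma~\ref{lem:step} to $G_{k+1}$. It shows that $\|A(y)-A(z)\|\le\eta_k$ on the ball of radius $r_{k+1}\sqrt N/16=2r_k\sqrt N$ around $z$. Since $\eps\le r_k^2$, Lemma~\ref{lem:reset} shows that $z$ is $(\eta_k,r_k)$-regular.

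\emph{The process stays near these sets.} Let $p_k=\Pr[y_{t_k}\notin G_k]$. Then $p_n\le\eps$, and Markov's inequality gives $p_k\le\eps+2p_{k+1}$. Hence $p_1\le2^n\eps\le1/2$, which says that $\nu_{s,0}(G_1)\ge1/2$.

Put $\widetilde G_0=\{0\}$ and $\widetilde G_k=G_k^{r_k/2}$ for $k\ge1$. For $0\le k<n$, the conclusions of Lemma~\ref{lem:step} with $G=G_{k+1}$ hold at every $y\in\widetilde G_k$. By its first conclusion, with probability $1-ne^{-cN}$ we have $y_{t_k}\in\widetilde G_k$ for all $k$. Together with \eqref{R1}, this proves the first claim.

\emph{The weak Poincar\'e inequality.} Let $v_k=\E\Var_{\mu_{y_{t_k}}}[f]$. The third conclusion of Lemma~\ref{lem:step} and the previous paragraph give
\[
v_k\le3v_{k+1}+e^{-cN}\osc(f)^2 .
\]
Lemma~\ref{lem:base} gives $v_n\le\E\,\cE_{\mu_{y_T}}(f)+e^{-cN}\osc(f)^2$, and $\E\,\cE_{\mu_{y_T}}(f)=\cE_\mu(f)$. Since $v_0=\Var_\mu[f]$, the second claim follows with $C=3^n$.
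\end{proof}

\subsection{Continuity of covariances under log-concavity}

The following comparison is used both for the inductive step and for large fields.

\begin{lemma}\label{lem:cont}
Let $V,V'$ be smooth functions on $\R^d$ whose Hessians lie between $\alpha I$ and $\alpha'I$, where $\alpha>0$. Suppose $|\nabla V-\nabla V'|\le b$ everywhere. Then $\pi\propto e^{-V}$ and $\pi'\propto e^{-V'}$ can be coupled within distance $b/\alpha$ almost surely.

Suppose also that $\|\nabla^2V(u)-\nabla^2V'(u')\|\le\eta$ whenever $u\in U$ and $|u-u'|\le b/\alpha$. If $\phi:\R^d\to\R^N$ is smooth and $1$-Lipschitz, and $\nabla\phi$ is $M$-Lipschitz in operator norm, then
\[
\|\Cov_\pi(\phi)-\Cov_{\pi'}(\phi)\|\le\frac{\eta+\alpha'\pi(U^c)+2Mb}{\alpha^2}.
\]
\end{lemma}
\begin{proof}
Let $X,X'$ be the stationary solutions of $dX=-\nabla V(X)dt+\sqrt2\,dB$ and $dX'=-\nabla V'(X')dt+\sqrt2\,dB$, driven by the same two-sided Brownian motion. Strong convexity gives $\frac d{dt}|X-X'|\le-\alpha|X-X'|+b$. Hence $|X_t-X'_t|\le b/\alpha$ for all $t$.

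Let $J_t$ solve $\dot J_t=-\nabla^2V(X_t)J_t$ with $J_0=I$, and define $J'_t$ likewise. Then $\|J_t\|,\|J_t'\|\le e^{-\alpha t}$, and Duhamel's formula gives
\[
\E\|J_t-J'_t\|\le e^{-\alpha t}\int_0^t\E\|\nabla^2V(X_u)-\nabla^2V'(X'_u)\|\,du\le te^{-\alpha t}\big(\eta+\alpha'\pi(U^c)\big).
\]
For a unit vector $v$ and $f=\ip{v,\phi}$, the Helffer--Sj\"ostrand representation reads
\[
\Var_\pi[f]=\int_0^\infty\E_\pi\ip{\nabla f,\nabla P_tf}\,dt=\int_0^\infty\E\ip{J_t\nabla f(X_0),\nabla f(X_t)}\,dt .
\]
The same formula holds for $\pi'$. The two integrands differ by at most $\E\|J_t-J_t'\|+2e^{-\alpha t}Mb/\alpha$. Integrating in $t$ proves the claim.
\end{proof}

\subsection{One step backward}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{A convex majorant.} Define
\[
g(u)=\inf_{p\in G^r}\Big\{F(p)+\ip{m(p),u-p}+\tfrac K2|u-p|^2\Big\},
\]
and let $F^+$ be the convex envelope of $g$. By \eqref{R1} we have $g\ge F$, with equality on $G^r$. Since $F$ is convex,
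\begin{equation}\label{eq:major}
F^+\ge F\text{ everywhere},\qquad F^+=F\text{ on }G^r .
\end{equation}
The function $g-\frac K2|\cdot|^2$ is an infimum of affine functions, so it is concave. If $u=\sum_i\lambda_iu_i$ is a convex combination, then
\[
F^+(u+h)+F^+(u-h)\le\sum_i\lambda_i\big(g(u_i+h)+g(u_i-h)\big)\le2\sum_i\lambda_ig(u_i)+K|h|^2 .
\]
Taking the infimum over such combinations shows that the second differences of $F^+$ lie in $[0,K|h|^2]$. So $F^+$ is $C^{1,1}$, with $0\preceq\nabla^2F^+\preceq KI$ almost everywhere.

Write $\nu_y=\nu_{s,y}$, and let $\nu_y^+\propto\exp(F^+(u)-|u-y|^2/2s)$. The potential of $\nu_y^+$ has Hessian between $\frac1{2s}I$ and $\frac1sI$. The gradients of the potentials of $\nu_y^+$ and $\nu_z^+$ differ by the constant $(z-y)/s$. We will apply Lemma~\ref{lem:cont} to this pair, with $b/\alpha=2|y-z|\le r\sqrt N/8$. Formally, we first mollify $F^+$ at a scale tending to $0$. This preserves the Hessian bounds, and the mollifications converge uniformly to $F^+$.

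\emph{The majorant adds almost no mass.} By \eqref{eq:major}, the measures $\nu_z^+$ and $\nu_z$ are proportional on $G^r$. Since $\nu_z(G)\ge1/2$, we get
\[
\nu_z^+(G^r)\le2\nu_z^+(G).
\]
On the other hand, $\Phi$ is log-concave, so $\Phi(a+1)/\Phi(a)$ decreases in $a$. This ratio exceeds $2$ at $a=\Phi^{-1}(1/4)$. As $r\sqrt{N/2s}\ge1$, Fact~\ref{fact:lc} therefore forces $\nu_z^+(G)>1/4$. A second use of Fact~\ref{fact:lc}, followed by the coupling of Lemma~\ref{lem:cont}, gives
\begin{equation}\label{eq:mass}
\nu_z^+(G^{r/4})\ge1-e^{-cN},\qquad\nu_y^+(G^{r/2})\ge1-e^{-cN}.
\end{equation}
By \eqref{eq:major} and \eqref{eq:mass}, the normalizing constant of $\nu_y$ is between $1-e^{-cN}$ and $1$ times that of $\nu_y^+$. Therefore
\begin{equation}\label{eq:dom}
\nu_y\le(1+2e^{-cN})\,\nu_y^+\text{ everywhere},\qquad\nu_y^+\le\nu_y\text{ on }G^r .
\end{equation}
This proves the first conclusion.

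\emph{Continuity of the covariance.} By \eqref{eq:dom}, $\chi^2(\nu_y\|\nu_y^+)\le2e^{-cN}$. Unit linear functionals have bounded central fourth moments under $\nu_y^+$. Cauchy--Schwarz thus gives $\|\Cov(\nu_y)-\Cov(\nu_y^+)\|\le e^{-cN}$, and the same holds at $z$.

Suppose $u\in G^{r/4}$ and $|u-u'|\le r\sqrt N/8$. Then both points lie within $r\sqrt N/2$ of one point of $G$, so $\|\nabla^2F^+(u)-\nabla^2F^+(u')\|\le2\eta$ by \eqref{R2}. This bound also survives mollification. Lemma~\ref{lem:cont}, with $\phi$ the identity and $U=G^{r/4}$, now gives
\[
\|\Cov(\nu_y^+)-\Cov(\nu_z^+)\|\le4s^2(2\eta+e^{-cN}).
\]
Since $\Cov(\nu_y)=sI+s^2A(y)$, we conclude that $\|A(y)-A(z)\|\le8\eta+e^{-cN}\le9\eta$.

\emph{Conservation of variance.} Let $h(u)=\E_{\mu_u}f$. Then $\nabla h(u)=\Cov_{\mu_u}(f,x)$, so
\[
|\nabla h(u)|^2\le\|A(u)\|\Var_{\mu_u}[f].
\]
We have $\|A\|\le K$ on $G^r$, and $\|A\|\le N$ everywhere. Using \eqref{eq:mass}, \eqref{eq:dom}, and the Poincar\'e inequality for $\nu_y^+$,
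\[
\Var_{\nu_y}[h]\le2\Var_{\nu_y^+}[h]\le4s\,\E_{\nu_y^+}|\nabla h|^2\le4sK\,\E_{u\sim\nu_y}\Var_{\mu_u}[f]+e^{-cN}\osc(f)^2 .
\]
Here $4sK=2$. The third conclusion follows from $\Var_{\mu_y}[f]=\E_{u\sim\nu_y}\Var_{\mu_u}[f]+\Var_{\nu_y}[h]$.
\end{proof}

\subsection{Resetting the bound}

\begin{proof}[Proof of Lemma~\ref{lem:reset}]
Let $w$ be a top eigenvector of $A(z)$ with $|w|=2r\sqrt N$. Taylor's formula and stability give
\[
\tfrac12(\|A(z)\|-1)|w|^2\le D(z,w)\le L|w|^2+r^2N=(L+\tfrac14)|w|^2 .
\]
So $\|A(z)\|\le2L+2$, and $\|A\|\le2L+3$ on the ball of radius $2r\sqrt N$ around $z$.

Now let $|y-z|\le r\sqrt N$. If $|w|\le r\sqrt N$, then $D(y,w)\le\frac12(2L+3)|w|^2$. If $|w|\ge r\sqrt N$, then
\begin{align*}
D(y,w)&=D(z,y-z+w)-D(z,y-z)+\ip{m(z)-m(y),w}\\
&\le4L|w|^2+r^2N+(2L+3)|w|^2\le(6L+4)|w|^2 .
\end{align*}
This proves \eqref{R1}. Condition \eqref{R2} was assumed.
\end{proof}

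\section{From denoisers to simulated annealing}\label{sec:reduction}

Let $T=T(\Lambda)$ be as in Theorem~\ref{thm:main}.

\begin{definition}
An \emph{$(\ell,\eps)$-denoiser} for $\mu$ is a measurable map $\widehat m:\R^N\times[0,T+1]\to\R^N$ with the following properties. It is $\ell$-Lipschitz in its first argument, $\widehat m(0,\cdot)$ is bounded, and
\begin{equation}\label{eq:den}
\E\exp\Big(\frac1\ell\int_0^{T+1}|m(y_t)-\widehat m(y_t,t)|^2dt\Big)\le e^{\eps N}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:reduction}
For all $\Lambda,\ell\ge1$ there are $\eps,c,C>0$ such that the following holds. Let $H$ be $\Lambda$-smooth, and suppose $\mu_{\beta H}$ has an $(\ell,\eps)$-denoiser for every $\beta\in[0,1]$. Then the output law $\widehat\mu$ of annealed Langevin diffusion with stage length $\tau$ satisfies
\[
\dtv(\widehat\mu,\mu_H)\le CNe^{-\tau/C}+e^{-cN}.
\]
\end{theorem}

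\begin{remark}[R\'enyi divergence]\label{rmk:renyi}
Let $P$ be the law of $(y_t)_{t\le T+1}$. Let $\widehat P$ be the law of the simulated process $d\widehat y_t=\widehat m(\widehat y_t,t)dt+dW_t$, started at $0$. Suppose $\mathsf D_{1+a}(P\|\widehat P)\le\eps N$. By monotonicity in the order, we may assume $a\le1/2$. Girsanov's theorem gives $dP/d\widehat P=e^{M+Q/2}$, where $M=\int\ip{m-\widehat m,dW}$ and $Q=\int|m-\widehat m|^2dt$. By Cauchy--Schwarz,
\[
\E e^{(a-a^2)Q/4}\le\big(\E e^{aM+aQ/2}\big)^{1/2}\big(\E e^{-aM-a^2Q/2}\big)^{1/2}\le e^{a\eps N/2}.
\]
So \eqref{eq:den} holds once $\ell\ge8/a$. Theorem~\ref{thm:intro} follows by taking $\tau=N$.
\end{remark}

\begin{lemma}\label{lem:den}
Suppose $\mu$ has an $(\ell,\eps)$-denoiser. For each $t\le T$, with probability $1-e^{-\eps N}$ the point $y_t$ is $((2+\ell)e^{2\ell},2\eps)$-stable.
\end{lemma}
\begin{proof}
Let $Q=\int_t^{t+1}|m(y_u)-\widehat m(y_u,u)|^2du$. By Markov's inequality, $\E[e^{Q/\ell}\mid y_t]\le e^{2\eps N}$ with probability $1-e^{-\eps N}$. Condition on such a value $y_t=y$.

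Start the simulated process from $\widehat y_t=y$, and drive it by the Brownian motion $W$ of Fact~\ref{fact:sl}. Gr\"onwall's inequality gives $|y_{t+1}-\widehat y_{t+1}|\le e^\ell\sqrt Q$. It also shows that $\widehat y_{t+1}$ is an $e^\ell$-Lipschitz function of $W$ in the Cameron--Martin norm. Put $a=\E\widehat y_{t+1}-y$. Gaussian concentration and the inequality $2e^\ell|w|\sqrt Q\le Q/\ell+\ell e^{2\ell}|w|^2$ give, respectively,
\[
\log\E e^{2\ip{w,\widehat y_{t+1}-y-a}}\le2e^{2\ell}|w|^2,\qquad
\log\E e^{2\ip{w,y_{t+1}-\widehat y_{t+1}}}\le\ell e^{2\ell}|w|^2+2\eps N .
\]
By Fact~\ref{fact:sl} and Cauchy--Schwarz,
\[
F(y+w)-F(y)+\tfrac12|w|^2=\log\E e^{\ip{w,y_{t+1}-y}}\le\ip{a,w}+(1+\tfrac\ell2)e^{2\ell}|w|^2+\eps N .
\]
Add the inequalities for $w$ and $-w$, and use \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $L=\lceil(2+\ell)e^{2\ell}\rceil$, and let $\eps$ be half the constant supplied by Theorem~\ref{thm:main}. Each $\beta H$ is $\Lambda$-smooth. By Lemma~\ref{lem:den} and Theorem~\ref{thm:main}, each $\mu_{\beta H}$ satisfies $\mathrm{WPI}(C,e^{-cN})$. Lemma~\ref{lem:anneal} completes the proof.
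\end{proof}

\section{Vignette: mean squared error is not enough}\label{sec:vignette}

By Girsanov's theorem, $\mathrm{KL}(P\|\widehat P)$ is half the expectation of the integral in \eqref{eq:den}. We show that a sublinear bound on this expectation does not imply a guarantee for annealing.

\begin{proposition}
Fix $a\in(1/2,1)$. There are $O(1)$-smooth cubic polynomials $H$ with the following two properties.
\begin{enumerate}
\item For every $\beta\in[0,1]$ and constant $T$, the denoiser $\widehat m(y,t)=y/(1+t)$ for $\mu_{\beta H}$ satisfies $\E\int_0^T|m(y_t)-\widehat m(y_t,t)|^2dt=O(N^a)$.
\item Start Langevin diffusion from $\rho$, with any schedule $\beta(t)\in[0,1]$. At all times up to $\exp(cN^{2a-1})$, its law is at total variation distance $1-o(1)$ from $\mu_H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta=N^{(a-1)/2}$ and $u=x_1/\sqrt N$. Take $H(x)=Nh(u)$, where
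\[
h(u)=\tfrac12(1-\delta^2)u^2+\delta u^3 .
\]
Under $\mu_{\beta H}$, the density of $u$ is proportional to $e^{N\beta h(u)}(1-u^2)^{(N-3)/2}$. We have $\beta h(u)+\frac12\log(1-u^2)\le\delta|u|^3-u^4/4$, and $\delta^4N=N^{2a-1}$ grows polynomially. Hence $\E u^2=O(\delta^2)$.

The other coordinates are rotationally invariant, so $W_2^2(\mu_{\beta H},\mathcal N(0,I))=O(\delta^2N)$. Now $\widehat P$ is the law of $(tg+B_t)_{t\le T}$ for $g\sim\mathcal N(0,I)$. Convexity of relative entropy gives $\mathrm{KL}(P\|\widehat P)\le\frac T2W_2^2=O(N^a)$. This is the first claim.

For $u=\delta v$ with $v$ bounded,
\[
h(u)+\tfrac12\log(1-u^2)=\delta^4\big(-\tfrac12v^2+v^3-\tfrac14v^4+o(1)\big).
\]
The polynomial in $v$ is nonpositive for $v\le1/5$, and equals $2$ at $v=2$. So $\mu_H(u\le\delta/5)=o(1)$.

Along the diffusion,
\[
du=\big[(1-u^2)\beta(t)h'(u)-(1-\tfrac1N)u\big]dt+\sqrt{2(1-u^2)/N}\,dB .
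\]
On $[\delta/10,\delta/5]$ the drift is at most $u(-\delta^2+3\delta u+1/N)\le-\delta^3/30$. Let $\lambda=\delta^3N/30$. The drift of $e^{\lambda u}$ is then nonpositive on this interval, and at most $CNe^{\lambda\delta/10}$ to its left. Initially $u\le\delta/10$ with probability $1-o(1)$. By optional stopping, $u$ reaches $\delta/5$ before time $\tau$ with probability at most $o(1)+(1+CN\tau)e^{-\delta^4N/300}$. This is the second claim.
\end{proof}

\section{From weak to true Poincar\'e inequalities}\label{sec:true}

\begin{theorem}\label{thm:true}
Let $\mu$ have a smooth positive density on a compact Riemannian manifold. Suppose it satisfies $\mathrm{WPI}(C,\eps)$, with $\eps$ below an absolute constant. Then there is a probability measure $\mu'$ with $\dtv(\mu,\mu')=O(\sqrt\eps)$ such that
\[
\Var_{\mu'}[f]\le2400\,C\,\cE_{\mu'}(f)\qquad\text{for all }f .
\]
\end{theorem}
\begin{proof}
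We choose a cutoff $\phi$ that trades Dirichlet energy against a reward for deleting mass. Let $\lambda=1/(100C)$. Define $\zeta(v)=v-v\log v-1$ on $[0,1]$, and $\zeta(v)=0$ for $v\ge1$. This function is concave and takes values in $[-1,0]$. Set
\[
U(u)=\tfrac1{128}(1-u)^2+\zeta(100u),\qquad J(\phi)=\cE_\mu(\phi)+\lambda\int U(\phi^2)\,d\mu .
\]
Minimize $J$ over nonnegative $\phi\in H^1$ with $\int\min(\phi,1)\,d\mu\ge1/4$. Truncation at $1$ does not increase $J$. By compactness, there is therefore a minimizer with $0\le\phi\le1$. Let $\nu=\phi^2\mu$.

\emph{Little mass is deleted.} Let $p=\mu(\phi<1/10)$. From $J(\phi)\le J(1)=0$ we get
\[
\cE_\mu(\phi)+\tfrac\lambda{128}\int(1-\phi^2)^2d\mu\le\lambda p .
\]
The weak Poincar\'e inequality extends to bounded $H^1$ functions. Since $\E_\mu\phi\ge1/4$, it gives
\[
(0.15)^2p\le\Var_\mu[\phi]\le p/100+\eps .
\]
Hence $p\le80\eps$, and $\nu$ has mass $1-O(\sqrt\eps)\ge1/2$. Let $\mu'$ be the normalization of $\nu$.

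\emph{Deleting more is not profitable.} Let $g$ be Lipschitz with values in $[0,1]$ and $\mu'(g>0)\le1/2$. Put $h=1-g$ and $u=\phi^2$. The function $\phi h$ is admissible, because $\int\phi h\,d\mu\ge\nu(g=0)\ge1/4$.

The constraint is slack at $\phi$. So the first variation of $J$ in the direction $\phi(h^2-1)$ vanishes:
\[
\int\ip{\nabla\phi,\nabla(\phi(h^2-1))}\,d\mu+\lambda\int uU'(u)(h^2-1)\,d\mu=0 .
\]
Here $uU'(u)$ extends continuously to $u=0$. We also have the identity $|\nabla(\phi h)|^2=\phi^2|\nabla h|^2+\ip{\nabla\phi,\nabla(\phi h^2)}$. Combining the two,
\[
0\le J(\phi h)-J(\phi)=\cE_\nu(g)+\lambda\int\big[U(uh^2)-U(u)-uU'(u)(h^2-1)\big]d\mu .
\]
The quadratic part of $U$ contributes $\frac1{128}u^2(1-h^2)^2\le\frac1{32}ug^2$ to the bracket. The concave part contributes at most $0$ everywhere, and contributes $-\min(100u,1)\le-u$ where $h=0$. Therefore
\begin{equation}\label{eq:cap}
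\nu(g=1)\le\frac1\lambda\cE_\nu(g)+\frac1{32}\int g^2d\nu .
\end{equation}

\emph{Truncation.} Let $f\ge0$ satisfy $\mu'(f>0)\le1/2$. Apply \eqref{eq:cap} to $g_k=\min(2^{-k}(f-2^k)_+,1)$, multiply by $4^k$, and sum over $k\in\mathbb Z$. Pointwise, we have
\[
\sum_k4^k\mathbf 1_{f\ge2^{k+1}}\ge\frac{f^2}{12},\qquad\sum_k4^kg_k^2\le\frac43f^2,\qquad\sum_k4^k|\nabla g_k|^2\le|\nabla f|^2\ \text{ a.e.}
\]
So $\int f^2d\nu\le\frac{24}\lambda\cE_\nu(f)$. For a general $f$, apply this bound to the positive and negative parts of $f$ minus its $\mu'$-median.
\end{proof}

\section{Sampling from perturbed spherical $p$-spin models}\label{sec:pspin}

\begin{theorem}\label{thm:pspin}
Suppose $\xi$ satisfies \eqref{eq:SL}. There are $\kappa,c,C>0$ such that the following holds with probability $1-e^{-cN}$ over $H_N$, simultaneously for all $\kappa$-smooth $H'$. For every $\beta\in[0,1]$, the measure $\mu_{\beta(H_N+H')}$ satisfies $\mathrm{WPI}(C,e^{-cN})$. Consequently, annealed Langevin diffusion with stage length $N$ samples from $\mu_{H_N+H'}$ with total variation error $e^{-cN}$.
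\end{theorem}

The only input beyond Theorem~\ref{thm:main} is the following leading-order estimate.

\begin{proposition}\label{prop:stable}
Suppose $\xi$ satisfies \eqref{eq:SL}, and let $T>0$. There is an integer $L$ with the following property. For every $t\in(0,T]$ and $\eps>0$ there is $c>0$ such that, with probability $1-e^{-cN}$ over $H_N$,
\[
\Pr[y_t\text{ is not }(L,\eps)\text{-stable}\mid H_N]\le e^{-cN}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pspin}]
By \cite[Proposition 2.3]{HS22}, $H_N$ is $\Lambda$-smooth with probability $1-e^{-cN}$, for some $\Lambda=\Lambda(\xi)$. Let $T=T(\Lambda+1)$.

Fix $\beta_0\in[0,1]$. The mixture $\beta_0^2\xi$ satisfies \eqref{eq:SL}, so Proposition~\ref{prop:stable} supplies a constant $L$ for it. Take $\eps$ and $\cT$ from Theorem~\ref{thm:main} with parameters $\Lambda+1$ and $2L$. Apply the proposition with $\eps/4$ at the times in $\cT$, and let $c_1$ be the smallest of the resulting rates.

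Suppose $\widetilde H$ differs from $\beta_0H_N$ by a constant plus a function bounded by $\kappa_0N$, where $\kappa_0=\min(\eps/16,c_1/4)$. Passing to $\widetilde H$ changes $F$ by at most $2\kappa_0N$. It changes the law of $y_t$ by a factor of at most $e^{2\kappa_0N}$. By \eqref{eq:second}, a point that is $(L,\eps/4)$-stable for $\beta_0H_N$ is $(2L,\eps)$-stable for $\widetilde H$. So Theorem~\ref{thm:main} applies to every such $\widetilde H$ that is $(\Lambda+1)$-smooth.

This covers $\widetilde H=\beta(H_N+H')$ whenever $\Lambda|\beta-\beta_0|\le\kappa_0/2$ and $\kappa\le\kappa_0/2$. Finitely many of these intervals cover $[0,1]$. Take the worst constants among them, and apply Lemma~\ref{lem:anneal}.
\end{proof}

\subsection{The planted model}

In the rest of the paper, ``with overwhelming probability'' (w.o.p.) means with probability $1-e^{-cN}$. An inequality with an error $o(N)$ holds w.o.p.\ if, for each fixed $\gamma>0$, it holds w.o.p.\ with error $\gamma N$.

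Let $Z(y)=\int e^{H_N(\sigma)+\ip{y,\sigma}}d\rho(\sigma)$ and $\xi_t(q)=\xi(q)+tq$. By \eqref{eq:SL}, the equation $\xi_t'(q)=q/(1-q)$ has a unique root $q_t\in[0,1)$. It is smooth and increasing in $t$, with $q_0=0$. Define
\[
\varphi(t)=\tfrac12\big(\xi_t(1)+\xi_t(q_t)+q_t+\log(1-q_t)\big).
\]
Then $\varphi(0)=\xi(1)/2$ and $\varphi'(t)=(1+q_t)/2$.

The \emph{planted model} is the law of $(H_N,x,y_t)$ reweighted by $Z(0)/\E Z(0)$. In it, $x$ is uniform, and
\[
H_N(\sigma)+\ip{y_t,\sigma}=N\xi_t(R(\sigma,x))+\widetilde H_t(\sigma),
\]
where $\widetilde H_t$ is an independent centered Gaussian process with covariance $N\xi_t(R(\sigma,\sigma'))$. We use two known results.

\begin{fact}\label{fact:known}
Assume \eqref{eq:SL}.
\begin{enumerate}
\item \textup{(\cite{Tal06,Che13})} In the original model, $\frac1N\E\log Z(0)\to\xi(1)/2$.
\item \textup{(\cite[Proposition 4.5(a)]{HMP24}; see also \cite[Section 7.3]{HMRW24})} Let $t\ge0$ and $\iota>0$. In the planted model, a sample $\sigma\sim\mu_{y_t}$ satisfies $|R(\sigma,x)-q_t|\le\iota$ w.o.p.
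\end{enumerate}
\end{fact}

By the first part and Gaussian concentration, $\log Z(0)\ge\log\E Z(0)-o(N)$ w.o.p. So any event that holds w.o.p.\ in the planted model also holds w.o.p.\ in the original one. We use this transfer without further comment.

Call a pair $(m_1,m_2)$ \emph{$\iota$-admissible} if all of the overlaps $R(m_a,m_b)$ and $R(m_a,x)$, for $a,b\in\{1,2\}$, lie within $\iota$ of $q_t$.

\begin{lemma}\label{lem:adm}
For each $t\in[0,T]$, w.o.p.\ $\log Z(y_t)\ge N\varphi(t)-o(N)$. Moreover, for each $\iota>0$ there is $\delta>0$, not depending on $t$, such that the following holds w.o.p. For all $|w|,|w'|\le2\delta\sqrt N$, the pair $(m(y_t+w),m(y_t+w'))$ is $\iota$-admissible.
\end{lemma}
\begin{proof}
Work in the planted model. Jensen's inequality gives $\E\log Z(0)\ge N\xi(1)/2$. It\^o's formula gives $\frac d{dt}\E\log Z(y_t)=\frac N2(1+\E R(\sigma,x))$. By Fact~\ref{fact:known}, $\E\log Z(y_t)\ge N\varphi(t)-o(N)$. Gaussian concentration then gives the first claim.

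Since $x$ is itself a sample from $\mu_{y_t}$, Fact~\ref{fact:known} also applies to the overlap of two independent samples. By Markov's inequality, for some $c_1>0$, w.o.p.
\[
\mu_{y_t}\big(|R(\sigma,x)-q_t|>\tfrac\iota2\big)+\mu_{y_t}^{\otimes2}\big(|R(\sigma,\sigma')-q_t|>\tfrac\iota2\big)\le e^{-c_1N}.
\]
A change of the field by $w$ changes $\mu_y$ by a factor of at most $e^{2|w|\sqrt N}$. Also $|y_t-y_{t'}|\le3\sqrt{|t-t'|N}$ w.o.p.\ when $|t-t'|\le1$. So the displayed bound at $t$, with a smaller $\iota$, implies it on a neighborhood of $t$. By compactness, $c_1$ can be taken uniform in $t$.

Take $\delta=c_1/16$. The exceptional events then remain exponentially unlikely under $\mu_{y_t+w}\otimes\mu_{y_t+w'}$. Taking expectations of the overlaps proves the second claim.
\end{proof}

\subsection{Quadratic growth of the TAP free energy}

Let $\theta(q)=\xi(1)-\xi(q)-(1-q)\xi'(q)$. For $|m|<\sqrt N$ and $q=R(m,m)$, set
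\[
\TAP_y(m)=H_N(m)+\ip{y,m}+\tfrac N2\big(\theta(q)+\log(1-q)\big).
\]
The following two lemmas are proved in Appendix~\ref{app:spin}.

\begin{lemma}[Uniform TAP upper bound]\label{lem:tap}
Fix $M,\gamma>0$. The following holds w.o.p.\ over $H_N$. For every $|y|\le M\sqrt N$ there is $y'$ with $|y'-y|\le\gamma\sqrt N$ such that either $|m(y')|^2>(1-\gamma)N$, or
\[
\log Z(y)\le\TAP_y(m(y'))+\gamma N .
\]
\end{lemma}

\begin{lemma}[Two-point bound]\label{lem:two}
Fix $0<t_0\le T$. There are $\iota\in(0,1-q_T)$ and $c_0>0$ such that the following holds for each $t\in[t_0,T]$. W.o.p., all $\iota$-admissible pairs satisfy
\begin{equation}\label{eq:two}
\TAP_{y_t}(m_1)+\TAP_{y_t}(m_2)+c_0|m_1-m_2|^2\le2N\varphi(t)+o(N).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
\emph{Small times.} We first show that \eqref{eq:two} holds with $\iota$ and $c_0$ uniform over $t\in(0,T]$. The Hessian of $\TAP_y$ does not depend on $y$, and at $m=0$ it equals $\nabla^2H_N(0)-(1+\xi''(0))I$. The matrix $\nabla^2H_N(0)$ is a GOE matrix with spectral edge $2\sqrt{\xi''(0)}<1+\xi''(0)$. By smoothness, there is $\bar q>0$ such that w.o.p.\ $\TAP_y$ is $c$-strongly concave on the ball $\mathcal B=\{|m|^2\le\bar qN\}$. Choose $t_0\in(0,T]$ with $q_{t_0}\le\bar q/2$.

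Fix $t\in(0,t_0)$. Let $\iota_t\le\bar q$ be a constant supplied by Lemma~\ref{lem:two} for the interval $[t,T]$. By Lemmas~\ref{lem:adm} and~\ref{lem:tap}, w.o.p.\ there is $m_0\in\mathcal B$ such that $(m_0,m_0)$ is $\iota_t/2$-admissible and
\[
\TAP_{y_t}(m_0)\ge N\varphi(t)-o(N).
\]
Lemma~\ref{lem:two} with $m_1=m_2$ gives $\TAP_{y_t}\le N\varphi(t)+o(N)$ within distance $\iota_t\sqrt N/8$ of $m_0$. By concavity along rays from $m_0$, the same upper bound holds on all of $\mathcal B$. Strong concavity at the midpoint now gives \eqref{eq:two} for all $m_1,m_2\in\mathcal B$, with $c_0=c/4$. This covers all $\bar q/2$-admissible pairs. For $t\ge t_0$, the constants are uniform by Lemma~\ref{lem:two} itself.

\emph{Stability.} Take $\delta$ from Lemma~\ref{lem:adm} for this uniform $\iota$, and let $|w|\le\delta\sqrt N$. Apply Lemma~\ref{lem:tap} at $y_t+w$ and at $y_t-w$. W.o.p., for all such $w$, this yields an $\iota$-admissible pair with
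\begin{align*}
\log Z(y_t+w)+\log Z(y_t-w)&\le\TAP_{y_t}(m_1)+\TAP_{y_t}(m_2)+\ip{w,m_1-m_2}+o(N)\\
&\le2N\varphi(t)+\frac{|w|^2}{4c_0}+o(N)\\
&\le2\log Z(y_t)+\frac{|w|^2}{4c_0}+o(N).
\end{align*}
By \eqref{eq:second}, $D(y_t,w)\le|w|^2/4c_0+o(N)$. For $|w|\ge\delta\sqrt N$, \eqref{eq:second} gives $D(y_t,w)\le2|w|^2/\delta$. So $y_t$ is w.o.p.\ $(L,\eps)$-stable, for any $L\ge\max(1/4c_0,2/\delta)$. Markov's inequality over $H_N$ finishes the proof.
\end{proof}

\appendix

\section{Large external fields}\label{app:base}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
We compare $\mu_y$ with a log-concave measure in the chart used in \cite{HMP24}. Write $y=\lambda\sqrt Ne$, where $e$ is a unit vector and $\lambda\in[T/4,4T]$. Let $|w|\le\sqrt N$. Parametrize the hemisphere around $e$ by
\[
\phi(u)=\frac{\sqrt Ne+u}{\sqrt{1+|u|^2/N}},\qquad u\in e^\perp .
\]
This map is $1$-Lipschitz, and $\|\nabla^k\phi\|\le CN^{(1-k)/2}$ for $k=2,3$. In these coordinates, the density of $\mu_{y+w}$ is proportional to $\exp\big(\lambda N(1+|u|^2/N)^{-1/2}+U_w(u)\big)$, where
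\[
U_w(u)=H(\phi(u))+\ip{w,\phi(u)}-\tfrac N2\log(1+|u|^2/N).
\]
For $k=1,2,3$, we have $\|\nabla^kU_w\|\le C_\Lambda N^{1-k/2}$ everywhere.

\emph{A log-concave substitute.} The function $a\mapsto-(1+a^2)^{-1/2}$ has positive second derivative on $[0,1/2]$. Extend it from that interval to a smooth function $\psi$ on $[0,\infty)$ whose second derivative is positive and eventually constant. Let
\[
V_w(u)=\lambda N\psi(|u|/\sqrt N)-U_w(u),\qquad\pi_w\propto e^{-V_w}.
\]
If $T$ is large in terms of $\Lambda$, then $c_1TI\preceq\nabla^2V_w\preceq C_1TI$ and $\|\nabla^3V_w\|\le C_1T/\sqrt N$, for absolute constants $c_1,C_1$. The minimizer of $V_w$ has norm at most $C_\Lambda\sqrt N/(c_1T)$. Let $\mathcal B=\{|u|\le\sqrt N/4\}$. For $T$ large, Fact~\ref{fact:lc} gives $\pi_w(\mathcal B)\ge1-e^{-cN}$.

The image $\phi(\mathcal B)$ is a cap $\{\ip{x,e}\ge(1-a_0)\sqrt N\}$, where $a_0>0$ is absolute. The smaller cap with $a_0/2$ in place of $a_0$ has $\rho$-measure at least $e^{-C_2N}$, with $C_2$ absolute. Comparing with the smaller cap gives
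\[
\mu_{y+w}(\phi(\mathcal B)^c)\le\exp\big(C_2N+2(\Lambda+1)N-\lambda a_0N/2\big)\le e^{-N}
\]
for $T$ large. We now fix $T$. The measure $\mu_{y+w}$ and the image of $\pi_w$ under $\phi$ are proportional on $\phi(2\mathcal B)$. So they are within $e^{-cN}$ in total variation. Both live on $S_N$, so their covariances are also within $e^{-cN}$.

\emph{Covariance bounds.} The Poincar\'e inequality for $\pi_0$ gives $\|\Cov_{\pi_0}(\phi)\|\le1/(c_1T)$, and hence $\|A(y)\|\le1$. For the continuity estimate, apply Lemma~\ref{lem:cont} to $V_0$ and $V_w$. Its hypotheses hold with $b=|w|$, $U=e^\perp$, $\eta=C|w|/\sqrt N$, and $M=C/\sqrt N$.

\emph{The weak Poincar\'e inequality.} After subtracting a constant, assume $|f|\le\osc(f)$. Let $\chi$ be a $1$-Lipschitz cutoff that equals $1$ on $\mathcal B$ and $0$ outside $2\mathcal B$, and let $g=\chi\cdot(f\circ\phi)$. Then
\[
\Var_{\mu_y}[f]\le\Var_{\pi_0}[g]+e^{-cN}\osc(f)^2,\qquad
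\cE_{\pi_0}(g)\le4\,\cE_{\mu_y}(f)+e^{-cN}\osc(f)^2 .
\]
The Poincar\'e inequality for $\pi_0$ concludes the proof, since we may assume $c_1T\ge4$.
\end{proof}

\section{Deferred calculations for spherical spin glasses}\label{app:spin}

\subsection{The uniform TAP upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:tap}]
We follow the replicated band argument of \cite{Sub18}. Let $k$ be a large constant, and write $o_k(1)$ for quantities that vanish as $N\to\infty$ and then $k\to\infty$. Let $\mathcal N$ be a $k^{-2}\sqrt N$-net of the ball $\{|m|^2\le(1-\gamma)N\}$, of size at most $(3k^2)^N$.

\emph{A first moment bound.} Fix $m\in\mathcal N$, and let $q=R(m,m)$. For $\sigma^1,\dots,\sigma^k\in S_N$, write $u^a=\sigma^a-m$. Let $\mathrm{Band}(m)$ be the set of tuples with $|R(u^a,m)|\le5k^{-2}$ and $|R(u^a,u^b)|\le5k^{-2}$ for all $a\ne b$. Its $\rho^{\otimes k}$-measure is at most $\exp\big(kN(\frac12\log(1-q)+o_k(1))\big)$. Define
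\[
X=\sum_{a\le k}\big(H_N(\sigma^a)-H_N(m)-\ip{\nabla H_N(m),u^a}\big).
\]
If $u^a$ and $u^b$ are orthogonal to $m$, the corresponding summands have covariance $N(\xi(q+r)-\xi(q)-r\xi'(q))$, where $r=R(u^a,u^b)$. This covariance is $N\theta(q)$ when $r=1-q$, and $0$ when $r=0$. In general it is $N$ times a fixed polynomial in the overlaps. Hence $\Var[X]=N(k\theta(q)+O(1))$ on the band.

On the band we also have $|\sum_au^a|^2=O(kN)$. So when $H_N$ is $\Lambda$-smooth, the gradient terms in $X$ total $O(\sqrt kN)$. Apply Markov's inequality to $\int_{\mathrm{Band}(m)}e^Xd\rho^{\otimes k}$, with slack $e^{\gamma kN/2}$, and take a union bound over $\mathcal N$. For $k$ large, w.o.p.\ every $m\in\mathcal N$ satisfies
\begin{equation}\label{eq:band}
\frac1k\log\int_{\mathrm{Band}(m)}e^{\sum_aH_N(\sigma^a)}d\rho^{\otimes k}\le\TAP_0(m)+\big(\tfrac\gamma2+o_k(1)\big)N .
\end{equation}

\emph{Choice of $y'$.} Run stochastic localization from $\mu_y$ for time $N^{-1/4}$. By Fact~\ref{fact:sl}, the expected time integral of $\Tr A^2$ is at most $N$. With probability at least $1/2$, the field moves by at most $3N^{3/8}$. So some $y'$ with $|y'-y|\le3N^{3/8}$ has $\Tr A(y')^2\le2N^{5/4}$.

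Suppose $|m(y')|^2\le(1-\gamma)N$, and let $m\in\mathcal N$ be the point nearest to $m(y')$. Draw $k$ independent samples from $\mu_{y'}$. By Chebyshev's inequality, with probability at least $1/2$ they lie in $\mathrm{Band}(m)$ and satisfy $\ip{y',\sigma^a-m(y')}=o(N)$ for all $a$. By \eqref{eq:band},
\[
\log Z(y')\le\ip{y',m(y')}+\TAP_0(m)+\big(\tfrac\gamma2+o_k(1)\big)N .
\]
Replacing $m$ by $m(y')$, and the field $y'$ by $y$, costs another $o_k(1)N$.
\end{proof}

\subsection{The two-point bound}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Work in the planted model, conditionally on $x$. All constants below are uniform in $t\in[t_0,T]$. Fix values $r_a=R(m_a,x)$ and $Q_{ab}=R(m_a,m_b)$ within $\iota$ of $q_t$. By Gaussian concentration, the Lipschitz continuity of $H_N$, and a finite net over $(r,Q)$, it suffices to bound the expected supremum over pairs with these overlaps.

\emph{Gaussian comparison.} Let $g_1,g_2$ be centered Gaussian vectors with $\E g_ag_b^\top=\Xi_{ab}I$, where $\Xi_{ab}=\xi_t'(Q_{ab})$. We compare the process $\widetilde H_t(m_1)+\widetilde H_t(m_2)$ with $\ip{g_1,m_1}+\ip{g_2,m_2}$. The increments of the first have smaller variance provided that
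\[
\xi_t(s)\ge\xi_t(Q_{ab})+\xi_t'(Q_{ab})(s-Q_{ab})\qquad\text{for all }|s|\le q_t+\iota .
\]
For the monomial of degree $p$, this reads $s^p-pQ_{ab}^{p-1}s+(p-1)Q_{ab}^p\ge0$. It holds by convexity if $s\ge0$ or $p$ is even. Otherwise it holds once $|s|^{p-1}\le pQ_{ab}^{p-1}$, which is true for small $\iota$.

The components of $m_1,m_2$ orthogonal to $x$ have Gram matrix $NU$, where $U=Q-rr^\top$. By the Sudakov--Fernique and Jensen inequalities,
\[
\E\sup\big(\widetilde H_t(m_1)+\widetilde H_t(m_2)\big)\le N\Tr\big(U^{1/2}\Xi U^{1/2}\big)^{1/2}.
\]
Write $U_{ii}=a_i^2$, $U_{12}=a_1a_2\cos\omega$, $\Xi_{ii}=b_i^2$, and $\Xi_{12}=b_1b_2\cos\omega'$, with $a_i,b_i>0$ and $\omega,\omega'\in[0,\pi]$. The square of the trace is
\[
\Tr(U\Xi)+2\sqrt{\det U\det\Xi}=a_1^2b_1^2+a_2^2b_2^2+2a_1a_2b_1b_2\cos(\omega-\omega').
\]
So the trace is at most $a_1b_1+a_2b_2-c(\omega-\omega')^2$. It follows that
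\begin{equation}\label{eq:sf}
\tfrac1N\E\sup\big(\TAP_{y_t}(m_1)+\TAP_{y_t}(m_2)\big)\le\Psi(r_1,Q_{11})+\Psi(r_2,Q_{22})-c(\omega-\omega')^2,
\end{equation}
where
\[
\Psi(r,q)=\xi_t(r)+\sqrt{(q-r^2)\xi_t'(q)}+\tfrac12\theta(q)+\tfrac12\log(1-q).
\]

\emph{The one-point terms.} Let $\chi=\sqrt{(q-r^2)/\xi_t'(q)}$. Then
\[
\partial_r\Psi=\xi_t'(r)-\frac r\chi,\qquad
\partial_q\Psi=\frac{1-q-\chi}2\Big(\frac1{\chi(1-q)}-\xi''(q)\Big).
\]
At $r=q=q_t$ we have $\chi=1-q_t$. So both derivatives vanish there, and $\Psi=\varphi(t)$. Let $\Gamma=(1-q_t)^{-2}-\xi''(q_t)$, which is positive by \eqref{eq:SL}. At the same point $\partial_r\chi=-1$ and $\partial_q\chi=(1-q_t)^2\Gamma/(2q_t)$, so
\[
\nabla^2\Psi=-\Gamma\begin{pmatrix}1&-\frac12\\[2pt]-\frac12&\frac12+\frac{(1-q_t)^2\Gamma}{4q_t}\end{pmatrix}\prec0 .
\]
Put $\Delta^2=\sum_a\big((r_a-q_t)^2+(Q_{aa}-q_t)^2\big)$. For small $\iota$, the right side of \eqref{eq:sf} is therefore at most
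\[
2\varphi(t)-c\big(\Delta^2+(\omega-\omega')^2\big).
\]

\emph{The distance between the two points.} Let $d=|m_1-m_2|^2/N=Q_{11}+Q_{22}-2Q_{12}$. Expanding $U_{11}+U_{22}-2U_{12}$ and $\Xi_{11}+\Xi_{22}-2\Xi_{12}$ gives
\[
4a_1a_2\sin^2\tfrac\omega2=d+O(\Delta^2),\qquad
4b_1b_2\sin^2\tfrac{\omega'}2=\big(\xi''(q_t)+O(\iota)\big)d+O(\Delta^2).
\]
Here $a_1a_2=q_t(1-q_t)+O(\iota)$ and $b_1b_2=q_t/(1-q_t)+O(\iota)$. Since $(1-q_t)^2\xi''(q_t)<1$, for small $\iota$ we obtain
\[
|\omega-\omega'|\ge2\sin\tfrac\omega2-2\sin\tfrac{\omega'}2\ge c\sqrt d-C\Delta .
\]
Hence $d\le C\big(\Delta^2+(\omega-\omega')^2\big)$, and \eqref{eq:two} follows.
\end{proof}

\end{document}
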